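\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{qu}{Question}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\title{\bfseries Higher conormal bundles of curves\\ and stability in almost linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

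\begin{document}
\maketitle

\noindent{\small {\bfseries Abstract:} The {\it $k$-th conormal bundle} $R^k(L)$ of a line bundle $L$ on a curve is the kernel of the map which sends a global section of $L$ to its $k$-jets. By solving a perturbed Wess--Zumino--Witten equation on the square of an arbitrary compact Riemann surface $C$ of genus $g\geq 2$, we construct Hermitian metrics on $R^k(L)$ which are projectively flat up to any prescribed negative power of the degree. We deduce the following for all $k\geq 0$ and all $L$:\\
$\bullet$ $R^k(L)$ is semistable if $\deg L\geq c(C)\,(k+1)\log(k+2)$;\\
$\bullet$ for each $\delta>0$, $R^k(L)$ is stable if $\deg L\geq c(C,\delta)\,(k+1)^{1+\delta}$.\\
Thus the stability threshold in the problem of Ein and Lazarsfeld is $k^{1+o(1)}$ on every such curve.}

\section{Introduction}

The stability of the syzygy bundle and of the normal bundle of an embedded curve has been studied extensively, mostly by cohomological methods and by degeneration. Up to twists and duals, these are the first two terms of the sequence of higher conormal bundles $R^k(L)$, whose fiber at a point consists of the sections of $L$ vanishing there to order at least $k+1$. Ein and Lazarsfeld \cite{EL92} conjectured that $R^k(L)$ is semistable when $\deg L$ is large. Much less is understood when $k$ and $\deg L$ grow together. Ein and Niu \cite{EN18} proved semistability in one particular degree, which is quadratic in $k$, whereas the application to nef cones found by Fulger and Murayama \cite{FM} concerns degrees which are linear in $k$. We determine the growth exponent of the stability threshold.

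Our method is differential geometric. We view $R^k(L)$ as a subbundle of a Hilbert bundle and express its curvature through its second fundamental form. We then adjust the ambient metric until this curvature is scalar up to a very small error (Theorem \ref{thm:flat}). Since degrees are integers, this implies exact semistability (Corollary \ref{cor:ss}). Stability amounts to irreducibility of the holonomy of the almost flat connection, which we prove by an index computation (Theorem \ref{thm:stable}). The outcome is the following.\\

\noindent{\bf Theorem} (Corollary \ref{cor:ss}, Theorem \ref{thm:stable} and Corollary \ref{cor:exp})
{\it Let $C$ be a compact Riemann surface of genus $g\geq 2$ and let $\delta>0$. There are constants $c(C)$ and $c(C,\delta)$ such that, for every $k\geq 0$ and every line bundle $L$ on $C$,
\begin{enumerate}
\item $R^k(L)$ is semistable if $\deg L\geq c(C)(k+1)\log(k+2)$;
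\item $R^k(L)$ is stable if $\deg L\geq c(C,\delta)(k+1)^{1+\delta}$.
\end{enumerate}
In particular, the degree from which all the bundles $R^k(L)$ are stable is $k^{1+o(1)}$.}

\begin{figure}[h]
\[\xymatrix@C=2.2em@R=1.6em{
*+[F]{\text{Lemmas \ref{lem:exp}, \ref{lem:gauss}}}\ar[r]\ar[dr] & *+[F]{\text{Proposition \ref{prop:an}}}\ar[r] & *+[F]{\text{Theorem \ref{thm:flat}}}\ar[r] & \text{Cor.\ \ref{cor:ss}}\\
 & *+[F]{\text{Proposition \ref{prop:formal}}}\ar[r] & *+[F]{\text{Theorem \ref{thm:stable}}}\ar[r] & \text{Cor.\ \ref{cor:exp}}
}\]
\caption{Leitfaden}
\label{fig}
\end{figure}

Section \ref{sec:main} reviews the background, states the two theorems and proves their corollaries. In Section \ref{sec:toep} we develop the Toeplitz calculus that we need, with estimates which are uniform in the line bundle. The metrics are constructed in Section \ref{sec:flat}, and their holonomy is studied in Section \ref{sec:hol}. The last section compares the method with earlier work and lists what remains open. Figure \ref{fig} shows how the statements depend on one another.

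\section{Background and main results}
\label{sec:main}

\subsection{Higher conormal bundles}

Throughout, $C$ is a compact Riemann surface of genus $g\geq 2$. Let $X$ and $Y$ be two copies of $C$, and let $\Gamma\subset X\times Y$ be the diagonal. For $k\geq 0$ and a line bundle $L$ on $C$, put
\[ n=k+1,\qquad m=\deg L-n,\qquad R^k(L)=\pr_{X*}\big(\pr_Y^*L\otimes\mathcal O(-n\Gamma)\big). \]
We always assume $m\geq 2g-1$. Then $R^k(L)$ is the kernel of the surjection from $H^0(L)\otimes\mathcal O_X$ onto the bundle of $k$-jets of $L$. Its rank and slope are therefore
\begin{equation}
\label{eq:slope}
r=m-g+1,\qquad \mu\big(R^k(L)\big)=-n-\frac{gn^2}{r}.
\end{equation}

Ein and Lazarsfeld \cite{EL92} proved that $R^0(L)$ is stable for $\deg L\geq 2g+1$, and that the higher conormal bundles of elliptic curves are semistable. They conjectured that $R^k(L)$ is semistable once $\deg L$ exceeds a bound depending on $g$ and $k$ \cite[Conjecture 4.2]{EL92}. The case $k=1$ concerns normal bundles; see the survey \cite{CLV} for general curves and \cite{Liu} for hyperelliptic ones. For arbitrary $k$, Ein and Niu \cite[Corollary 1.4]{EN18} proved semistability when
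\begin{equation}
\label{eq:EN}
\deg L=(k^2+2k+2)g+k,
\end{equation}
that is, when $r=gn^2$. The conjecture is also the subject of the recent preprint \cite{AS}, whose degree bounds apply to special line bundles as well. We claim no priority for statements with $k$ fixed. Our concern is the following question.

\begin{qu}
\label{qu}
Let $s_C(k)$ be the least integer $d\geq k+2g$ such that $R^k(L)$ is stable for every $L$ of degree at least $d$. How fast does $s_C(k)$ grow with $k$?
\end{qu}

The dependence on $k$ matters because of a theorem of Fulger and Murayama \cite{FM}. Let $\deg L=a>1$, and let $f_1,f_2$ be the fiber classes of $C\times C$. They showed that the square-zero class
\begin{equation}
\label{eq:nef}
af_1+\Big(1+\frac{g}{a-1}\Big)f_2-\Gamma
\end{equation}
is nef if and only if the bundles $R^{n-1}(L^n)$ are asymptotically semistable as $n\to\infty$. They also asked whether these bundles are actually semistable or stable. We know of no earlier bound of subquadratic growth in $k$, for either property, in genus at least two.

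\subsection{Almost flat metrics and semistability}

Let $\theta_1,\dots,\theta_g$ be holomorphic one-forms on $C$ with $i\int_C\theta_j\wedge\bar\theta_l=\delta_{jl}$. They have no common zero, so
\[ \omega=\frac ig\sum_{j=1}^g\theta_j\wedge\bar\theta_j \]
is a real analytic K\"ahler form of area one. For a Hermitian holomorphic vector bundle on $C$ with Chern curvature $\Theta$, we define the endomorphism $K$ by $i\Theta=K\omega$. By the theorem of Narasimhan and Seshadri \cite{NS65}, a stable bundle of slope $\mu$ has a metric with $K=2\pi\mu$. We construct approximate solutions of this equation directly.

\begin{thm}
\label{thm:flat}
For every $N\geq 1$ there is a constant $c_N=c_N(C)$ such that, if $\deg L\geq c_N\,n\log(n+1)$, then $R^k(L)$ has a Hermitian metric with
\[ \sup_X\big\|K-2\pi\mu\big(R^k(L)\big)\big\|\leq m^{-N} \]
in the operator norm.
\end{thm}

The proof is given in Section \ref{sec:flat}. Let $F$ be a holomorphic subbundle of a Hermitian holomorphic bundle $E$ on $X$, and let $P_F$ be the orthogonal projection onto $F$. The Gauss equation \cite[Chapter V, \S 8]{Kob87} gives
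\begin{equation}
\label{eq:CW}
2\pi\big(\deg F-\mu(E)\rk F\big)+\|\db P_F\|^2_{L^2}=\int_X\Tr\big(P_F(K-2\pi\mu(E))\big)\,\omega .
\end{equation}

\begin{cor}
\label{cor:ss}
There is a constant $c=c(C)$ such that $R^k(L)$ is semistable whenever $\deg L\geq c\,(k+1)\log(k+2)$. In particular, if $\deg L=a$, then $R^{n-1}(L^n)$ is semistable for $1\leq n\leq e^{a/c}-1$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:flat} with $N=2$ to $E=R^k(L)$. Since $r\leq m$, formula \eqref{eq:CW} gives $2\pi(\deg F-\mu(E)\rk F)\leq rm^{-2}\leq 1/r$ for every subbundle $F$. But $\deg F-\mu(E)\rk F$ lies in $\frac1r\mathbb Z$, so it is at most zero.
\end{proof}

\subsection{The stability threshold}

A small curvature error does not by itself exclude subbundles of the same slope. We exclude them in Section \ref{sec:hol}, in a slightly smaller range.

\begin{thm}
\label{thm:stable}
For every $\delta>0$ there is a constant $c=c(C,\delta)$ such that $R^k(L)$ is stable whenever $\deg L\geq c\,(k+1)^{1+\delta}$.
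\end{thm}

This determines the exponent in Question \ref{qu}.

\begin{cor}
\label{cor:exp}
We have $\lim_{k\to\infty}\log s_C(k)/\log k=1$. In particular, for all but finitely many $k$, the bundle $R^k(L)$ is stable in every degree from the Ein--Niu degree \eqref{eq:EN} onwards. On the other hand, if $C$ is hyperelliptic and $k\geq 1$, then $R^k(L)$ is not semistable for any $L$ of degree $(g+1)(k+2)-2$.
\end{cor}
\begin{proof}
The first two assertions follow from $k+2g\leq s_C(k)=O(k^{1+\delta})$. Suppose that $C$ is hyperelliptic. Let $J$ be the line bundle of the $g^1_2$ and let $\Gamma'$ be the graph of the involution. Then $\mathcal O(\Gamma+\Gamma')=J\boxtimes J$, so the sections vanishing along $\Gamma'$ form a subsheaf
\[ R^{k-1}(L\otimes J^{-1})\otimes J^{-1}\subset R^k(L). \]
In the given degree $r=gn$. By \eqref{eq:slope}, the slope of $R^k(L)$ is $-2n$, while that of the subsheaf is $-n-1-g(n-1)^2/(gn-1)>-2n$.
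\end{proof}

\section{Toeplitz operators and second fundamental forms}
\label{sec:toep}

For powers of a fixed line bundle, expansions of the kind proved in this section are known; see \cite{BMS94} for products of Toeplitz operators and \cite{Ber09, MZ} for the curvature of direct images. Our line bundles and metrics vary in a more general way, so we give direct proofs.

\subsection{A uniform expansion}

For $(0,1)$-forms on $Y$, define $\langle\alpha,\alpha'\rangle$ by $\langle\alpha,\alpha'\rangle\,\omega=i\,\overline{\alpha'}\wedge\alpha$. Let $M$ be a Hermitian holomorphic line bundle on $Y$ with curvature
\[ i\Theta_M=\hbar^{-1}\rho\,\omega,\qquad \rho\geq 1/2, \]
where $\hbar>0$ is small. All $L^2$ products $(\,,\,)$ are taken with respect to $\omega$. Let $\Pi$ be the orthogonal projection onto $H=H^0(Y,M)$. The {\it Toeplitz operator} of a function $f$ is $T_f=\Pi f|_H$, and $\|T_f\|\leq\sup|f|$.

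We identify $\overline{K_Y}$ with $K_Y^{-1}$ by means of $\omega$. Let $D$ be the $(1,0)$-part of the Chern connection, which maps sections of $M\otimes K_Y^j$ to sections of $M\otimes K_Y^{j+1}$. Its adjoint $D^*$ is minus the $(0,1)$-part. Both obey the Leibniz rule, and
\begin{equation}
\label{eq:comm}
D^*D-DD^*=\hbar^{-1}\rho+j\kappa\qquad\text{on } M\otimes K_Y^j,
\end{equation}
where $\kappa\omega=i\Theta_{K_Y}$. On $M$-valued $(0,1)$-forms we thus have $\Box:=\db\db^*=D^*D\geq 1/(4\hbar)$ for small $\hbar$. Consequently $1-\Pi=\db^*\Box^{-1}\db$. For $(0,1)$-forms $\alpha,\alpha'$ we define $B(\alpha,\alpha')\in\End H$ by
\[ \big(B(\alpha,\alpha')s,s'\big)=\hbar^{-1}\big(\Box^{-1}(\alpha s),\alpha's'\big). \]
Since $T_fT_h=T_{fh}-\Pi f(1-\Pi)h$, we have
\begin{equation}
\label{eq:prod}
T_fT_h=T_{fh}-\hbar\,B(\db h,\db\bar f).
\end{equation}

\begin{lem}
\label{lem:exp}
There are expressions $b_p(\rho;\alpha,\alpha')$, $p\geq 0$, sesquilinear and Hermitian in $(\alpha,\alpha')$, such that $b_0=\langle\alpha,\alpha'\rangle/\rho$ and, for every $N$,
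\[ B(\alpha,\alpha')=\sum_{p<N}\hbar^p\,T_{b_p(\rho;\alpha,\alpha')}+O(\hbar^N). \]
Each $b_p$ is a polynomial in $\rho^{-1}$ and in $\kappa,\rho,\alpha,\overline{\alpha'}$ and their covariant derivatives. The remainder is uniform in $M$, and uniform for $\rho,\alpha,\alpha'$ in bounded subsets of $C^\infty$.
\end{lem}
\begin{proof}
Let $s\in H$, so that $D^*s=0$. Induction on $j$ with \eqref{eq:comm} gives
\begin{equation}
\label{eq:ladder}
\hbar D^*D^{j+1}s=(j+1)\rho\,D^js+\sum_{l<j}u_lD^ls+\hbar\sum_{l\leq j}u_l'D^ls,
\end{equation}
where $u_l,u_l'$ are linear in $\rho$, $\kappa$ and their derivatives. Pairing \eqref{eq:ladder} with $D^js$, we obtain inductively $\|D^js\|=O(\hbar^{-j/2})\|s\|$.

Call $\hbar^puD^js$, where $p,j\geq 0$ and $u$ is a section of $K_Y^{-1-j}$, a {\it monomial of weight} $w=2p-j$. Its norm is $O(\hbar^{w/2})\|s\|$. We have
\[ \Box(uD^js)=uD^*D^{j+1}s+(D^*u)D^{j+1}s+(Du)D^*D^js+(D^*Du)D^js . \]
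By \eqref{eq:ladder}, the operator $\hbar\Box$ therefore multiplies a monomial by $(j+1)\rho$, up to finitely many monomials of higher weight. Solving weight by weight, we find a finite sum
\[ Zs=\rho^{-1}\alpha s+(\text{monomials of weights }1,\dots,2N-1) \]
such that $\hbar\Box Zs-\alpha s$ is a sum of monomials of weight at least $2N$. Since $\hbar\Box\geq 1/4$, it follows that $\hbar^{-1}\Box^{-1}(\alpha s)=Zs+O(\hbar^N)\|s\|$. For $s'\in H$, integration by parts gives
\[ \big(\hbar^puD^js,\alpha's'\big)=\hbar^p\big(s,\,((D^*)^j(\bar u\alpha'))\,s'\big). \]
So each monomial contributes $\hbar^p$ times a Toeplitz operator of the required form. A monomial of positive weight has $p\geq 1$, which identifies $b_0$. A monomial with $p<N$ has weight less than $2N$, so $b_p$ does not depend on $N$. Finally $B(\alpha,\alpha')^*=B(\alpha',\alpha)$, so we may replace each $b_p$ by its Hermitian part.
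\end{proof}

\subsection{Families of spaces of sections}

Let $S$ be a manifold, and let $\cM$ be a Hermitian line bundle on $S\times Y$ with a unitary connection $\nabla$ of curvature $i\Theta_{\cM}=\hbar^{-1}\Omega$. Assume that $\Omega$ restricts to $\rho\omega$, with $\rho\geq 1/2$, on each copy of $Y$. Since $\Box$ is invertible, the spaces of fiberwise holomorphic sections form a smooth Hermitian vector bundle $E$ on $S$. We give it the unitary connection $\nabla^E=\Pi\nabla$, with curvature $\Theta$. For a real tangent vector $v$ of $S$, let $\eta_v$ be the restriction of $\iota_v\Omega$ to $Y$, and let $\alpha_v$ be its $(0,1)$-part.

\begin{lem}
\label{lem:gauss}
For real tangent vectors $v,w$ of $S$ and $f\in C^\infty(Y)$, we have
\begin{align}
i\hbar\,\Theta(v,w)&=T_{\Omega(v,w)}+iB(\alpha_w,\alpha_v)-iB(\alpha_v,\alpha_w),\label{eq:curv}\\
\nabla^E_vT_f&=iB(\alpha_v,\db\bar f)-iB(\db f,\alpha_v).\label{eq:der}
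\end{align}
The leading terms of the right-hand sides are the Toeplitz operators of
\[ \Omega(v,w)-\frac{\eta_v\wedge\eta_w}{\rho\,\omega}\qquad\text{and}\qquad\frac{\eta_v\wedge df}{\rho\,\omega}, \]
respectively.
\end{lem}
\begin{proof}
Let $A_v=(1-\Pi)\nabla_v|_E$ be the second fundamental form of $E$. For a section $s$ of $E$, commuting $\nabla_v$ with the fiberwise $\db$ gives $\db\nabla_vs=i\hbar^{-1}\alpha_vs$. Hence
\[ A_vs=i\hbar^{-1}\db^*\Box^{-1}(\alpha_vs),\qquad A_v^*A_w=\hbar^{-1}B(\alpha_w,\alpha_v). \]
On sections orthogonal to $E$ we have $\Pi\nabla_v=-A_v^*$. This yields
\begin{align*}
\Theta(v,w)&=\Pi\,\Theta_{\cM}(v,w)+A_v^*A_w-A_w^*A_v,\\
\nabla^E_vT_f&=\Pi fA_v+A_v^*(1-\Pi)f,
\end{align*}
which are \eqref{eq:curv} and \eqref{eq:der}. The leading terms follow from $b_0(\rho;\alpha,\alpha')\,\rho\omega=i\,\overline{\alpha'}\wedge\alpha$ and $\eta_v=\alpha_v+\overline{\alpha_v}$.
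\end{proof}

\section{Almost flat metrics}
\label{sec:flat}

\subsection{A scalar equation}
\label{subsec:scalar}

Fix $x_0\in X$ and put
\[ \cM=\pr_X^*\mathcal O(nx_0)\otimes\pr_Y^*L\otimes\mathcal O(-n\Gamma),\qquad E=\pr_{X*}\cM=R^k(L)\otimes\mathcal O(nx_0). \]
It suffices to prove Theorems \ref{thm:flat} and \ref{thm:stable} for $E$. There are two small parameters,
\[ \hbar=\frac1{2\pi m},\qquad \ep=\frac nm\geq 2\pi\hbar . \]
The class of $\Gamma$ is represented by $\omega_X+\omega_Y-\gamma$, where
\[ \gamma=i\sum_j\big(\theta_j(x)\wedge\bar\theta_j(y)+\theta_j(y)\wedge\bar\theta_j(x)\big). \]
Hence $c_1(\cM)=m[\omega_Y+\ep\gamma]$. Take real functions $\chi\in C^\infty(X\times Y)$ and $\sigma\in C^\infty(Y)$ with $\int_Y\sigma\omega=1$. By the $\partial\db$-lemma, $\cM$ has a metric with $i\Theta_{\cM}=\hbar^{-1}\Omega$, where
\begin{equation}
\label{eq:Omega}
\Omega=\sigma\,\omega_Y+\ep\gamma+\ep^2\,i\partial\db\chi .
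\end{equation}
Define $\Delta$ on $C$ by $(\Delta f)\omega=i\partial\db f$. Let $\xi$ be a $(1,0)$-vector on $X$ with $\omega(\xi,\bar\xi)=i$. The restrictions of $\Omega$ and $\iota_\xi\Omega$ to $Y$ are $\rho\omega$ and $i\ep\beta$, where
\[ \rho=\sigma+\ep^2\Delta_Y\chi,\qquad \beta=\beta_0+\ep\,\db_Y(\xi\chi),\qquad \beta_0=\sum_j\theta_j(\xi)\,\bar\theta_j(y). \]
Suppose that $\rho\geq 1/2$. The connection $\nabla^E$ is unitary and its $(0,1)$-part kills the local holomorphic sections of $E$. So it is the Chern connection of the $L^2$ metric. Taking $v=\xi+\bar\xi$ and $w=i(\xi-\bar\xi)$ in \eqref{eq:curv}, we obtain
\begin{equation}
\label{eq:K}
K=\ep^2\hbar^{-1}\big(T_{\Delta_X\chi}-B(\beta,\beta)\big).
\end{equation}
We therefore look for $\chi$, $\sigma$ and a constant $\lambda$ for which the function
\[ \Psi_N(\chi,\sigma,\lambda)=\Delta_X\chi-\sum_{p<N}\hbar^pb_p(\rho;\beta,\beta)+\lambda \]
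on $X\times Y$ is small. It does not depend on the choice of $\xi$, and it depends on $k$ and $L$ only through $\ep$ and $\hbar$.

By the choice of $\omega$, we have
\begin{equation}
\label{eq:mean}
\int_X|\beta_0|^2(x,y)\,\omega(x)=\sum_j|\bar\theta_j(y)|^2=g\qquad\text{for all } y\in Y.
\end{equation}
Let $\Delta_X^{-1}$ be the inverse of $\Delta_X$ on functions of mean zero on $X$, and put $\chi_0=\Delta_X^{-1}(|\beta_0|^2-g)$. Then $(\chi_0,1,g)$ solves $\Psi_N=0$ for $\ep=\hbar=0$. Writing $(\chi,\sigma,\lambda)=(\chi_0,1,g)+z$, where $z=(\chi',\sigma',\lambda')$ and $\int_Y\sigma'\omega=0$, we get $\Psi_N=\mathcal Lz+\cN(z)$ with
\begin{align*}
\mathcal Lz&=\Delta_X\chi'+|\beta_0|^2\sigma'+\lambda',\\
\cN(z)&=|\beta_0|^2(1-\sigma')-\frac{|\beta|^2}{\rho}-\sum_{0<p<N}\hbar^pb_p(\rho;\beta,\beta).
\end{align*}
By \eqref{eq:mean}, the operator $\mathcal L$ has the right inverse $\mathcal Gf=(\chi',\sigma',\lambda')$ given by
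\begin{gather*}
\lambda'=\int_{X\times Y}f\,\omega_X\wedge\omega_Y,\qquad \sigma'=\frac1g\Big(\int_Xf\omega-\lambda'\Big),\\
\chi'=\Delta_X^{-1}\big(f-|\beta_0|^2\sigma'-\lambda'\big).
\end{gather*}
The map $\cN$ loses derivatives along $Y$, and $\mathcal G$ does not recover them. So we do not solve $z=-\mathcal G\cN(z)$ exactly.

\subsection{Approximate solutions}

We stop the iteration after $O(\log m)$ steps and control the loss by analyticity, as in Neishtadt's averaging theorem \cite{Nei84}.

\begin{prop}
\label{prop:an}
Fix $N$. If $\ep\log m$ is smaller than a constant depending only on $C$ and $N$, then there is a smooth real triple $(\chi,\sigma,\lambda)$ with $\int_Y\sigma\omega=1$, $\rho\geq 1/2$ and $\sup|\Psi_N|\leq\hbar^N$. Moreover, $\rho(x,\cdot)$ and $\beta(x,\cdot)$ lie in bounded subsets of $C^\infty$ which depend only on $C$ and $N$.
\end{prop}
\begin{proof}
We write $A$ for constants depending only on $C$ and $N$. Since $\ep\geq 1/m$ and $m\geq 3$, the hypothesis makes both $\ep$ and $\hbar$ as small as we wish.

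Embed $Y$ as the diagonal of $Y\times\overline Y$, and let $Y_t$ be its $t$-neighborhood. The functions $|\beta_0|^2$ and $\chi_0$ are finite sums of products of a smooth function of $x$ and a real analytic function of $y$. Fix $t_0\leq 1$ such that all these functions of $y$, and the real analytic bundles and operators on $Y$ which occur in $\cN$, extend holomorphically to $Y_{2t_0}$.

Let $W^l$ be the $L^2$ Sobolev space of order $l$ on $X$. Recall that $W^2$ is a Banach algebra of continuous functions. For $t\leq t_0$, let $\mathcal W_t$ be the space of bounded holomorphic maps $Y_t\to W^2$. Let $\mathcal Z_t$ be the space of triples $z=(\chi',\sigma',\lambda')$, where $\chi'\colon Y_t\to W^4$ and $\sigma'\colon Y_t\to\mathbb C$ are bounded and holomorphic, $\int_Y\sigma'\omega=0$, and $\lambda'\in\mathbb C$. We denote the supremum norms by $\|\cdot\|_t$. Then $\mathcal G\colon\mathcal W_t\to\mathcal Z_t$ is bounded uniformly in $t$. We extend $\cN$ to complex $z$ by reading $\bar\beta$ as $\bar\beta_0+\ep\,\partial_Y(\bar\xi\chi)$. Clearly $\|\cN(0)\|_{t_0}\leq A\ep$.

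Let $0<\zeta<t\leq t_0$ and $\|z\|_t\leq a_0$, where $a_0$ and $\ep/\zeta$ are small. By the Cauchy estimates, on $Y_{t-\zeta/2}$ the linear maps $\chi\mapsto\beta-\beta_0$ and $\chi\mapsto\rho-\sigma$, with values in $W^2$ sections, have norms at most $A\ep/\zeta$ and $A\ep^2/\zeta^2$. In particular $\rho$ is close to $1$ in $W^2$, hence invertible. The differential of the first two terms of $\cN$ in the direction $\dot z$ is
\[ \big(|\beta|^2\rho^{-2}-|\beta_0|^2\big)\dot\sigma+O(\ep/\zeta)\|\dot z\|_t=O(a_0+\ep/\zeta)\|\dot z\|_t. \]
The other terms carry a factor $\hbar$ and involve a bounded number of further derivatives, all along $Y$. Hence there is $s=s(N)$ such that
\begin{equation}
\label{eq:lip}
\|\cN(z)-\cN(\tilde z)\|_{t-\zeta}\leq A\big(a_0+\ep\zeta^{-1}+\hbar\zeta^{-s}\big)\|z-\tilde z\|_t
\end{equation}
whenever $\|z\|_t,\|\tilde z\|_t\leq a_0$.

Put $I=\lceil N\log_2(1/\hbar)\rceil$ and $\zeta=t_0/(2I)$, so that $\zeta^{-1}\leq A\log m$. Fix $a_0$ small, and then take $\ep\log m$ small. We can arrange in this way that the factor in \eqref{eq:lip} is at most $1/(2\|\mathcal G\|)$. Define
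\begin{gather*}
z_0=0,\qquad z_{j+1}=-\mathcal G\cN(z_j),\\
f_0=\cN(0),\qquad f_j=\cN(z_j)-\cN(z_{j-1}).
\end{gather*}
Then $z_{j+1}-z_j=-\mathcal Gf_j$. By induction on $j\leq I$ we get
\[ \|f_j\|_{t_0-j\zeta}\leq 2^{-j}\|f_0\|_{t_0},\qquad \|z_{j+1}\|_{t_0-j\zeta}\leq 2\|\mathcal G\|\,\|f_0\|_{t_0}\leq a_0 . \]
Each $z_j$ is smooth and real on $X\times Y$, because $\cN$ and $\mathcal G$ preserve these properties. For $z=z_I$ we have $\Psi_N=f_I$, so $\sup|\Psi_N|\leq A\ep\,2^{-I}\leq\hbar^N$. The bounds on $\rho$ and $\beta$ follow from the Cauchy estimates on $Y_{t_0/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Suppose that $\deg L\geq c\,n\log(n+1)$ with $c$ large. Then $m\geq(c-2)n\log(n+1)$. Since $(\log t)/t$ decreases for $t\geq 3$, we get
\[ \ep\log m\leq\frac{\log c+2\log(n+1)}{(c-2)\log(n+1)}\leq\frac{2\log c+2}{c-2}. \]
So Proposition \ref{prop:an} applies, with $N+2$ in place of $N$. By \eqref{eq:K} and Lemma \ref{lem:exp},
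\[ K=-\ep^2\hbar^{-1}\lambda+O(\hbar^{N+1}). \]
Integrating the trace shows that $-\ep^2\hbar^{-1}\lambda=2\pi\mu(E)+O(\hbar^{N+1})$. The total error is at most $m^{-N}$ once $c$ is large enough.
\end{proof}

For stability it is convenient to have one metric which works to all orders.

\begin{prop}
\label{prop:formal}
There is a smooth real triple $(\chi,\sigma,\lambda)$ with $\int_Y\sigma\omega=1$, depending smoothly on $(\ep,\hbar)$ near the origin and equal to $(\chi_0,1,g)$ there, such that $\sup|\Psi_N|=O\big((\ep+\hbar)^N\big)$ for every $N$ and $\ep,\hbar\geq 0$.
\end{prop}
\begin{proof}
Work with formal power series in $\ep,\hbar$ with smooth real coefficients, and let the sum in $\cN$ run over all $p>0$. If $z$ and $\tilde z$ have no constant term and agree modulo $(\ep,\hbar)^j$, then $\cN(z)$ and $\cN(\tilde z)$ have no constant term and agree modulo $(\ep,\hbar)^{j+1}$. So $z=-\mathcal G\cN(z)$ has a formal solution. Borel's lemma provides a smooth family with this Taylor series.
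\end{proof}

\section{Irreducibility of the holonomy}
\label{sec:hol}

We prove Theorem \ref{thm:stable} by contradiction. If it fails for some $\delta$, there is a sequence of pairs $(k,L)$ such that $\deg L/n^{1+\delta}\to\infty$ and $E$ is not stable. We work along this sequence and omit its index. We have $m\to\infty$, and we may assume
\begin{equation}
\label{eq:poly}
m^{-1}\leq\ep\leq m^{-\delta/(1+\delta)}.
\end{equation}
A quantity is called {\it negligible} if it is $O(\hbar^N)$ for all $N$. By \eqref{eq:poly}, it is equivalent to be $O(\ep^N)$ for all $N$.

We give $E$ the $L^2$ metric defined by Proposition \ref{prop:formal}. Then $\chi$ is bounded in $C^\infty$, we have $\rho=1+O(\ep)$ in $C^\infty$, and $K-2\pi\mu(E)$ is negligible. Put $H=E_{x_0}$. A {\it loop} means a fixed smooth loop in $X$ which is based at $x_0$ and stationary near its ends. Let $U_\scc\in\End H$ be the parallel transport along a loop $\scc$.

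\begin{lem}
\label{lem:P}
There is an orthogonal projection $P$ of $H$, of rank $\ell$ with $1\leq\ell\leq r/2$, such that $[U_\scc,P]$ is negligible for every loop $\scc$.
\end{lem}
\begin{proof}
Let $F$ be a proper nonzero subbundle of $E$ with $\mu(F)\geq\mu(E)$. By \eqref{eq:CW}, $\|\db P_F\|_{L^2}$ is negligible, and hence so is $\|\nabla^EP_F\|_{L^2}$. Pull $E$ back to the universal covering disc, centered at a lift of $x_0$, and trivialize it by radial parallel transport. The curvature of $\End E$ is negligible, so its connection form in this gauge is negligible on each compact subdisc. Thus $P_F$ becomes a function $\tilde P$, with values in the projections of $H$, whose differential is negligible in $L^2$ on each compact subdisc.

Fix such a subdisc $D_0$. By the Poincar\'e inequality, some value $P$ of $\tilde P$ on $D_0$ makes $\|\tilde P-P\|_{L^2(D_0)}$ negligible. The same inequality then shows that $\tilde P-P$ is negligible in $L^2$ on every larger compact subdisc. The deck transformation given by $\scc$ satisfies $\tilde P(\scc\cdot x)=U_\scc^{-1}\tilde P(x)U_\scc$ on $D_0$, up to a negligible error. Hence $[U_\scc,P]$ is negligible. If $\rk F>r/2$, replace $P$ by $1-P$.
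\end{proof}

We shall show that such a projection cannot exist. We first produce many Toeplitz operators which almost commute with $P$, and then compute an index.

\subsection{Holonomy and Toeplitz operators}

A {\it symbol} is a sequence of functions which is bounded in $C^\infty(Y)$. Let $\cT$ be the set of sequences of operators $S$ such that, for each $N$, there is a symbol $f$ with $S=T_f+O(\hbar^N)$. When the operators depend on parameters in a compact cube, the symbols are required to be continuous in the parameters and all bounds to be uniform. By \eqref{eq:prod} and Lemma \ref{lem:exp}, $\cT$ is an algebra which is closed under adjoints, and
\[ T_fT_h\in T_{fh}+\hbar\cT,\qquad[\cT,\cT]\subset\hbar\cT\subset\ep\cT. \]
For a closed one-form $\eta$ on $Y$, define the area-preserving vector field $V_\eta$ by $V_\eta f=\eta\wedge df/\omega$. The next lemma is a form of Egorov's theorem.

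\begin{lem}
\label{lem:egorov}
\begin{enumerate}
\item Consider a sequence of families over $[0,1]$ as in Lemma \ref{lem:gauss}, with $\rho=1+O(\ep)$ and $\eta_{\partial_t}=\ep\eta(t)+O(\ep^2)$ in $C^\infty(Y)$, where $\eta(t)$ is a fixed smooth path of closed forms. Let $\tau_t$ be the parallel transport from $0$ to $t$. Then, for every symbol $f$,
\[ \tau_t^{-1}T_f\,\tau_t\in T_f+\ep\int_0^tT_{V_{\eta(t')}f}\,dt'+\ep^2\cT, \]
where the Toeplitz operators on the right act on the fiber over $0$.
\item Let $U(t)$, $0\leq t\leq 1$, be a path of unitary operators such that $U(0)$ is scalar and $U^{-1}U'\in\hbar^{-1}\ep\cT$. Then $U(t)SU(t)^{-1}\in S+\ep\cT$ for all $S\in\cT$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemmas \ref{lem:exp} and \ref{lem:gauss}, $\nabla^E_{\partial_t}T_f\in\ep T_{V_{\eta(t)}f}+\ep^2\cT$. Moreover,
\[ \tau_t^{-1}T_f\,\tau_t=T_f+\int_0^t\tau_{t'}^{-1}\big(\nabla^E_{\partial_t}T_f\big)\tau_{t'}\,dt'. \]
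For each $t'$, write $\nabla^E_{\partial_t}T_f=\ep T_{f_1}+O(\hbar^N)$, apply the same identity to $f_1$, and repeat. The transports are unitary, so after $j$ steps the remainder is $O(\ep^j+\hbar^N)$. In view of \eqref{eq:poly}, this proves the first assertion. The second follows in the same way from $(USU^{-1})'=U[U^{-1}U',S]U^{-1}$ and $[U^{-1}U',S]\in\ep\cT$.
\end{proof}

For a loop $\scc$, let $\eta_\scc=\int_\scc\gamma$ be the real harmonic one-form on $Y$ obtained by integrating $\iota_{\dot\scc}\gamma$, and write $V_\scc=V_{\eta_\scc}$. The forms $\eta_\scc$ span the space of real harmonic forms. In particular, the fields $V_\scc$ span each tangent plane of $Y$. By \eqref{eq:Omega} and Lemma \ref{lem:egorov},
\begin{equation}
\label{eq:conj}
U_\scc^{-1}T_fU_\scc\in T_f+\ep T_{V_\scc f}+\ep^2\cT,\qquad U_\scc^{-1}SU_\scc\in S+\ep\cT\quad(S\in\cT).
\end{equation}

We now use the principle, due to Zassenhaus and applied to diffeomorphisms by Ghys \cite{Ghy93}, that commutators of elements near the identity are still nearer to it.

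\begin{defn}
{\rm Let $j\geq 2$ and $h\in C^\infty(Y)$. A sequence of unitary operators of $H$ has {\it type} $(j,h)$ if it is the endpoint $U(1)$ of a path of unitary operators such that $U(0)$ is scalar and
\[ U^{-1}U'\in i\hbar^{-1}\ep^j\big(t\,T_h+\ep\cT\big). \]}
\end{defn}

\begin{lem}
\label{lem:type}
\begin{enumerate}
\item If the loop $\scc$ runs through $\sa,\sbb,\sa^{-1},\sbb^{-1}$ in this order, then $U_\scc$ has type $(2,\,-2\,\eta_\sa\wedge\eta_\sbb/\omega)$.
\item If $U$ has type $(j,h)$ and $\scc$ is any loop, then $U_\scc^{-1}UU_\scc U^{-1}$ has type $(j+1,V_\scc h)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Parametrize $\scc$ by $s\in\mathbb R/\mathbb Z$, and put $u(s)=\int_0^s\iota_{\dot\scc}\gamma$. This is a harmonic form on $Y$, and it is periodic in $s$ because $\scc$ is null-homologous. Write $i\partial\db=dd^c$. The pull-back of $\Omega$ to $\mathbb R/\mathbb Z\times Y$ is $\sigma\omega_Y+d\vartheta$, where
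\[ \vartheta=\ep u+\ep^2\,\scc^*d^c\chi . \]
Pull $\cM$ back further to $[0,1]\times\mathbb R/\mathbb Z\times Y$, with first coordinate $t$, and add $i\hbar^{-1}(1-t)\vartheta$ to its connection. The form $\Omega$ is then replaced by $\tilde\Omega=\sigma\omega_Y+d(t\vartheta)$. We obtain a bundle over the cylinder as in Lemma \ref{lem:gauss}, with $\rho=1+O(\ep)$ and
\[ \tilde\Omega(\partial_t,\partial_s)=\ep^2d^c\chi(\dot\scc),\qquad\eta_{\partial_t}=\ep u+O(\ep^2),\qquad\eta_{\partial_s}=t\ep\dot u+O(\ep^2). \]
Its curvature therefore satisfies
\[ i\hbar\,\Theta(\partial_t,\partial_s)\in\ep^2\,T_{d^c\chi(\dot\scc)-t\,u\wedge\dot u/\omega}+\ep^3\cT. \]
Identify the fibers along $s=0$ with $H$, the fiber over $t=1$, by parallel transport. Let $U(t)$ be the holonomy around the circle at height $t$, so that $U(1)=U_\scc$. At $t=0$ we have $\eta_{\partial_s}=0$. There the transport in the line bundle commutes with $\db$, and its holonomy is a holomorphic automorphism of a line bundle on $Y$. Hence $U(0)$ is scalar. The variation of the holonomy is
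\[ U^{-1}U'=-\int_0^1\tau_{t,s}^{-1}\,\Theta(\partial_t,\partial_s)\,\tau_{t,s}\,ds, \]
where $\tau_{t,s}$ is the transport from $(1,0)$ through $(t,0)$ to $(t,s)$. By Lemma \ref{lem:egorov}, conjugation by $\tau_{t,s}$ preserves $\cT$ and does not change the leading symbol. Since $\scc$ traverses each of $\sa,\sbb$ once in each direction, we have
\[ \int_0^1d^c\chi(\dot\scc)\,ds=0,\qquad\int_0^1u\wedge\dot u\,ds=2\,\eta_\sa\wedge\eta_\sbb . \]
This proves (1).

(2) Let $U(t)$ be a path as in the definition, and put $G=U^{-1}U'$. The path $W(t)=U_\scc^{-1}U(t)U_\scc U(t)^{-1}$ satisfies $W(0)=1$ and
\[ W^{-1}W'=U(t)\big(U_\scc^{-1}GU_\scc-G\big)U(t)^{-1}. \]
By \eqref{eq:conj} and Lemma \ref{lem:egorov}(2), this lies in $i\hbar^{-1}\ep^{j+1}(t\,T_{V_\scc h}+\ep\cT)$.
\end{proof}

\subsection{The commutant of the projection}

Let $\cA$ be the set of functions $f\in C^\infty(Y)$ for which there is $S\in T_f+\ep\cT$ with $[S,P]$ negligible.

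\begin{lem}
\label{lem:dense}
The set $\cA$ is a unital algebra, closed under complex conjugation and dense in $C^0(Y)$.
\end{lem}
\begin{proof}
The algebraic assertions follow from the properties of $\cT$. If $S$ corresponds to $f\in\cA$, then $\ep^{-1}(U_\scc^{-1}SU_\scc-S)$ lies in $T_{V_\scc f}+\ep\cT$ by \eqref{eq:conj}, and its commutator with $P$ is negligible. So $\cA$ is preserved by $V_\eta$ for every harmonic form $\eta$. Let $\cA_0$ be the set of real-valued, real analytic elements of $\cA$.

\medskip
{\bfseries Claim 1:} {\it For each $y\in Y$ there is $f\in\cA_0$ with $df(y)\neq 0$.}
\medskip

At a point of $Y$, the skew form $(\eta,\eta')\mapsto\eta\wedge\eta'/\omega$ on real harmonic forms has rank two. Its integral over $Y$ has rank $2g>2$. Hence there are loops $\sa,\sbb$ such that $h=-2\,\eta_\sa\wedge\eta_\sbb/\omega$ is not constant. Choose a loop $\scc$ with $V_\scc h\neq 0$. Since $V_\scc$ is skew-symmetric on $L^2(Y,\omega)$, the functions $h_j=V_\scc^{\,j-2}h$, $j\geq 3$, are nonzero and have mean zero. So they are not constant.

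By \eqref{eq:poly} we can fix $j\geq 3$ such that $\zeta:=\hbar^{-1}\ep^j=O(\ep)$. By Lemma \ref{lem:type}, some fixed word $U$ in the holonomies has type $(j,h_j)$, and $[U,P]$ is negligible. Solving the differential equation of the path $U(t)$ by iterated integrals, we find
\[ \frac{2}{i\zeta}\big(U(0)^{-1}U-1\big)\in T_{h_j}+\ep\cT. \]
Since $\zeta^{-1}$ is bounded by a power of $m$, we conclude that $h_j\in\cA_0$. If $df(y)=0$ for all $f\in\cA_0$, then all iterated derivatives of $h_j$ along the fields $V_\eta$ vanish at $y$. By analyticity $h_j$ is then constant. This contradiction proves the claim.

\medskip
{\bfseries Claim 2:} {\it The functions in $\cA_0$ separate the points of $Y$.}
\medskip

Suppose that they do not separate $y\neq y'$. Then
\begin{equation}
\label{eq:sep}
V_\eta f(y)=V_\eta f(y')
\end{equation}
for all $f\in\cA_0$ and all harmonic $\eta$, real or complex. Take $f$ with $df(y)\neq 0$. For a holomorphic form $\theta$ we have $V_\theta f(y)=0$ if and only if $\theta(y)=0$. So every holomorphic form vanishing at $y'$ vanishes at $y$. It follows that $C$ is hyperelliptic, and that $y'=\varphi(y)$ for the hyperelliptic involution $\varphi$.

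Since $\varphi^*\eta=-\eta$ and $\varphi^*\omega=\omega$, we have $(V_\eta f)\circ\varphi=-V_\eta(f\circ\varphi)$. Thus \eqref{eq:sep} says that
\begin{equation}
\label{eq:odd}
d(f\circ\varphi)(y)=-df(y)\qquad\text{for all } f\in\cA_0 .
\end{equation}
As $y$ is not fixed by $\varphi$, some holomorphic form $\theta$ has a simple zero at $y$. The field $V=V_{\operatorname{Re}\theta}$ vanishes at $y$, and its linearization $\Lambda$ at $y$ is invertible. Applying \eqref{eq:odd} first to $Vf$ and then to $f$, we get
\[ -df(y)\circ\Lambda=d\big((Vf)\circ\varphi\big)(y)=-d(f\circ\varphi)(y)\circ\Lambda=df(y)\circ\Lambda . \]
Hence $df(y)=0$ for all $f\in\cA_0$, contrary to Claim 1.

The density of $\cA$ now follows from the Stone--Weierstrass theorem.
\end{proof}

\begin{lem}
\label{lem:trace}
For every $f\in C^\infty(Y)$ we have $\ell^{-1}\Tr(PT_f)\to\int_Yf\omega$.
\end{lem}
\begin{proof}
The functionals $f\mapsto\ell^{-1}\Tr(PT_f)$ are probability measures on $Y$. The difference $\Tr(PU_\scc^{-1}T_fU_\scc)-\Tr(PT_f)$ is negligible, so \eqref{eq:conj} gives $\ell^{-1}\Tr(PT_{V_\scc f})=O(\ep)$. Thus every weak limit of these measures is invariant under all the fields $V_\scc$. These fields preserve $\omega$ and span the tangent bundle, so the limit is $\omega$.
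\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

The last step is a variant of the Bott index of almost commuting matrices \cite{ExL89}. The idea is that twisting by a line bundle of degree one adds one dimension to $H$, of which the image of $P$ would have to receive a proper fraction. We write $\tr$ for the trace of $2\times 2$ matrices, and put $\hat P=P\oplus P$.

Choose a smooth map $q^0$ from $Y$ to the orthogonal projections of rank one in $\mathbb C^2$ whose image line bundle has degree one. By Lemma \ref{lem:dense}, there is a Hermitian matrix $Q$ with entries in $\cA$ such that $\sup\|Q-q^0\|<1/8$. So there is a self-adjoint operator $S$ on $H\oplus H$, with $[S,\hat P]$ negligible, such that
\[ S=T_{Q'}+O(\hbar^2) \]
for a Hermitian matrix symbol $Q'=Q+O(\ep)$.

For $z$ on the circle $|z-1|=1/2$, formula \eqref{eq:prod} and Lemma \ref{lem:exp} show that $(z-S)T_{(z-Q')^{-1}}=1+\hbar T_{w_z}+O(\hbar^2)$ for some matrix symbol $w_z$. Hence $z-S$ is invertible. Expanding its inverse and integrating over the circle, we obtain a spectral projection of $S$ of the form
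\[ e=\frac1{2\pi i}\oint(z-S)^{-1}dz=T_q+\hbar T_{q_1}+O(\hbar^2), \]
and $[e,\hat P]$ is negligible. Here $q_1$ is a matrix symbol and $q$ is the corresponding spectral projection of $Q'$. It has rank one, and it converges in $C^\infty$ to a projection $q_\infty$ homotopic to $q^0$.

By \eqref{eq:prod} again, $T_q^2=T_q-\hbar T_w+O(\hbar^2)$, where $w=i\,\partial q\wedge\db q/(\rho\omega)$. So $e^2=e$ gives
\[ T_{qq_1+q_1q-q_1-w}=O(\hbar). \]
Multiply by $T_{2q-1}$ and take the matrix trace. Since $(2q-1)^2=1$, we get
\[ T_{\tr q_1}=T_{\tr((2q-1)w)}+O(\hbar). \]
The identity $(\partial q)\,q=(1-q)\,\partial q$ shows that
\[ \tr\big((2q-1)w\big)\,\rho\omega=i\tr(q\,dq\wedge dq). \]
The curvature of the image of $q_\infty$ is $\tr(q_\infty\,dq_\infty\wedge dq_\infty)$, so the right-hand side converges uniformly to a form of integral $2\pi$. Using $\tr q=1$, $\rho\to 1$ and Lemma \ref{lem:trace}, we obtain
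\begin{equation}
\label{eq:index}
\Tr(\hat Pe)=\ell+\hbar\Tr(PT_{\tr q_1})+O(\hbar^2\ell)=\ell+\frac{\ell}{m}\big(1+o(1)\big).
\end{equation}
Since $1\leq\ell\leq m/2$, the distance from this number to $\mathbb Z$ is eventually at least $1/(2m)$.

On the other hand, $(\hat Pe\hat P)^2-\hat Pe\hat P$ is negligible. So each of the $2r$ eigenvalues of the self-adjoint operator $\hat Pe\hat P$ is at a negligible distance from $\{0,1\}$, and $\Tr(\hat Pe)$ is at a negligible distance from $\mathbb Z$. This contradicts \eqref{eq:index} and proves Theorem \ref{thm:stable}. \qed

\section{Further discussion}

For $\hbar=0$, the equation $\Psi_N=0$ of Subsection \ref{subsec:scalar} is the Wess--Zumino--Witten equation of the fibration $X\times Y\to X$. Finski \cite{Fin1, Fin2} related approximate solutions of this equation to the asymptotic Harder--Narasimhan slopes of direct images of powers of a fixed line bundle. To obtain semistability of the individual bundles, we also correct the subleading terms of the curvature, so that the error falls below the spacing of the possible slopes. This is possible because $\ep\to 0$ is an adiabatic limit, in which the linearized equation is solved by the operator $\mathcal G$. Order-by-order constructions in adiabatic limits are familiar from Fine's work on fibered surfaces \cite{Fine04}.

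The assumption $g\geq 2$ is essential only in Lemma \ref{lem:dense}. On an elliptic curve the functions $\eta_\sa\wedge\eta_\sbb/\omega$ are constant, and $R^k(L)$ is indeed not stable when its rank and degree have a common factor.

Our results leave three points open. First, the constants depend on the curve through the geometry of $\omega$, and we have not made them explicit. We do not prove an almost linear bound depending only on $g$, which is the kind of uniformity in \cite[Conjecture 4.2]{EL92}. Second, we prove stability only for $\deg L\geq c\,(k+1)^{1+\delta}$. In the rest of the range of Corollary \ref{cor:ss}, our argument would need commutators of unbounded depth. Third, we do not know whether the logarithm in Corollary \ref{cor:ss} can be removed. It arises because the iteration in Proposition \ref{prop:an} can be run for only about $1/\ep$ steps. By the criterion of Fulger and Murayama, a linear bound would imply that the class \eqref{eq:nef} is nef for all large $a$ on every curve. Corollary \ref{cor:ss} answers their semistability question for $n\leq e^{a/c}-1$, but not for all $n$.

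\end{document}
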